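\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{littheorem}{Theorem}
\renewcommand{\thelittheorem}{\Alph{littheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\dim_{\mathrm H}}
\newcommand{\BB}{\dim_{\mathrm B}}
\newcommand{\UB}{\overline{\dim}_{\mathrm B}}
\newcommand{\LB}{\underline{\dim}_{\mathrm B}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\scl}{sc}
\DeclareMathOperator{\KL}{KL}
\title{Dimensions of graphs of vector-valued affine fractal interpolation functions without a rank condition}
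\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We determine the Hausdorff dimension of the graph of every vector-valued affine fractal interpolation function with scalar vertical factors. The factors may be negative or zero, and no rank or separation condition is imposed. The formula is variational and involves the random walk entropies of quotient systems. If no factor vanishes, the box dimension exists, and we determine it as well. With zero factors it need not exist. We replace the sufficient rank condition in Ma\l{}ysz's dimension formula for the graph by a necessary and sufficient entropy inequality. For nonzero factors, his formula holds for all interpolation data and all linear images unless one explicit system on the line has exact overlaps. We also show that the Hausdorff and box dimensions of Okamoto's graph differ at the golden ratio parameter.
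\end{abstract}

\section{Introduction}
The graph $G$ of a vector-valued affine fractal interpolation function has a natural upper bound $D$ for its dimension. This bound is computed from the widths $b_i$, the vertical factors $s_i$ and the dimension $r$ of the space $E$ spanned by the deviations of the data from the endpoint line. Ma\l{}ysz~\cite[Theorem~1]{M} proved that $\HH G=\BB G=D$ when the commutators of the branches span $E$, and he obtained a corresponding formula for linear images. If the commutators span a proper subspace $W$, the dimension can drop. Apart from some special cases, \cite[Remark~7.7]{M} leaves this situation open. It predicts equality under exponential separation, and notes that a formula for all parameters would have to include all of Okamoto's functions.

Theorem~\ref{main} gives such a formula. Modulo $W$ the branches act as homotheties, and all loss of dimension comes from exact overlaps of this system and of its quotients. Theorem~\ref{criterion} characterizes the data for which $\HH G=D$. Corollary~\ref{free} proves the prediction of~\cite{M} with exponential separation weakened to the absence of exact overlaps. For nonzero factors, the box dimension is given by the equation for $D$ with the rank replaced by a real number $\Gamma$.

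For example, Section~\ref{examples} describes a function with values in $\R^2$, nine equal branches and factors $\pm1/3$, for which
\[
 \HH G\approx1.898,\qquad \BB G\approx1.949,\qquad D=2 .
\]
That section also treats Okamoto's functions. McCollum~\cite{mc} asserted that their graphs always have equal Hausdorff and box dimensions. Allaart~\cite{al} observed that the proof is incorrect and suggested that the assertion might fail. B\'ar\'any and Prokaj~\cite{bp} proved it outside a set of parameters of dimension zero. We show that it fails at $(\sqrt5-1)/2$.

The interpolation scheme is Barnsley's~\cite{ba}. For the scalar case with $W=E$ see B\'ar\'any, Rams and Simon~\cite{brs}. Rapaport's recent work on diagonal systems without exact overlaps~\cite{rap} applies to the scalar graphs with $W=0$ in Corollary~\ref{free}. The theorems of Li, Pan and Zhang~\cite{lpz} require Zariski density, or simple Lyapunov spectrum and a non-concentration property. Our systems are reducible, and for $r\ge2$ they have a multiple exponent. Variational formulae for carpets with aligned rows are due to Lalley and Gatzouras~\cite{lg} and Bara\'nski~\cite{bar}. Das and Simmons~\cite{ds} showed that such a principle can fail in three dimensions. Our box dimension equation has the form found by Feng and Wang~\cite{fw} in the plane.

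The upper bounds are proved in Section~\ref{upper}. The difficulties are that rows are not aligned and that some branches may contract more strongly in the vertical direction than in time. We handle them by working with entropies at record times of the ratio of the two contractions.

The lower bounds rest on Theorem~\ref{hom}, which extends the entropy bound of~\cite[Theorem~2(1)]{M} to an arbitrary $W$. Its proof uses the method by which OpenAI~\cite{oai} and Kittle and Kogler~\cite{kk} settled the exact overlaps conjecture on the line. Entropy hidden at fine scales forces many close pairs, and each pair increases the entropy of a convolution. From~\cite{M} we take the stationary slope measure, the separation of translations by the slope, evaluation at two times, and the constructions adapted in Section~\ref{blocks}. Induction over saturated directions follows Hochman~\cite{ho} and~\cite{M}.

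\section{Statement and consequences}
Fix $0=t_0<\dots<t_N=1$, values $y_0,\dots,y_N$ in a Euclidean space, and factors $s_0,\dots,s_{N-1}\in(-1,1)$. Put
\[
 b_i=t_{i+1}-t_i,\quad a_i=|s_i|,\quad u_i=y_i-(1-t_i)y_0-t_iy_N,\quad \Delta_i=u_{i+1}-u_i .
\]
The interpolant is $f(t)=(1-t)y_0+ty_N+\tilde f(t)$, where $\tilde f$ is the continuous solution of
\[
 \tilde f(t_i+b_it)=u_i+\Delta_it+s_i\tilde f(t)\qquad(0\le t\le1).
\]
Let $G$ be the graph of $f$. The function $\tilde f$ takes values in $E=\operatorname{span}\{u_i\}$. Write $r=\dim E$, $J=\{i:s_i\ne0\}$ and
\[
 W=\operatorname{span}\{(b_k-s_k)\Delta_i-(b_i-s_i)\Delta_k:i,k\in J\},\qquad r_W=\dim W .
\]
The rank condition of~\cite{M} is $W=E$. The cases $r=0$ and $\sum a_i\le1$ are settled there for all linear images, and $G$ then has dimension one. \emph{We assume throughout that $r\ge1$ and $\sum a_i>1$.}

Let $q>1$ solve $\sum a_i^q=1$ and put $\varrho=\min(q,r)$. For $1\le u\le q$ define a number $D(u)$ and a probability vector $p_u$ on $J$ by
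\[
 \sum_{i\in J}a_i^ub_i^{D(u)-u}=1,\qquad p_u=\big(a_i^ub_i^{D(u)-u}\big)_{i\in J}.
\]
Then $D(u)\ge u$ and $D(u)>1$. The number $D=D(\varrho)$ is the exponent $D_r$ of~\cite{M}.

Since $\sum a_i>1$, some $i_0\in J$ has $s_{i_0}\ne b_{i_0}$. Put $v_*=\Delta_{i_0}/(b_{i_0}-s_{i_0})$. The set $\widetilde G=\{(t,\tilde f(t)-tv_*)\}$ is affinely equivalent to $G$. For $i\in J$ it is mapped into itself by
\[
 F_i(t,z)=(t_i+b_it,\ d_i+v_it+s_iz),\qquad d_i=u_i-t_iv_*,\quad v_i=\Delta_i-(b_i-s_i)v_* .
\]
Each $v_i$ lies in $W$, and the generators of $W$ are unchanged if every $\Delta_i$ is replaced by $v_i$. For a word $w$ over $J$ we write $t_w,b_w,d_w,v_w,s_w$ for the coefficients of $F_w=F_{w_1}\circ\dots\circ F_{w_k}$, and $a_w=|s_w|$. For each subspace $V$ with $W\subset V\subset E$, the map $F_w$ induces the homothety $\varphi_w^V(z)=s_wz+d_w$ of $E/V$.

\begin{definition}
Let $\cP$ be the set of all probability vectors on the sets $J^k$, $k\ge1$. For $p\in\cP$ let $w,w^1,w^2,\dots$ be independent words with law $p$. With $H$ denoting Shannon entropy, put
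\[
 h=H(w),\quad \chi_t=-\E\log b_w,\quad \chi_v=-\E\log a_w,\quad
 h_V=\lim_{n\to\infty}\frac1nH\big(\varphi^V_{w^1\cdots w^n}\big).
\]
By subadditivity the limit exists and is an infimum. Define
\begin{gather*}
 \gamma(p)=\min\Big\{\frac h{\chi_v},\ \inf_{W\subset V\subset E}\Big(\dim V+\frac{h_V}{\chi_v}\Big)\Big\},\qquad
 \cD(p)=\frac h{\chi_t}+\Big(1-\frac{\chi_v}{\chi_t}\Big)\gamma(p),\\
 \Gamma=\max\Big\{1,\sup_{p\in\cP}\gamma(p)\Big\},\qquad
 \cD_*=\max\Big\{1,\sup_{p\in\cP,\ \chi_t>\chi_v}\cD(p)\Big\}.
\end{gather*}
\end{definition}
Gibbs' inequality gives $h\le\chi_t$ and $h\le q\chi_v$. Taking also $V=E$, we see that $1\le\Gamma\le\varrho$. For a slope $\zeta\in E$ define the tilted range
\[
 R_\zeta=\{z+\zeta t:(t,z)\in\widetilde G\}.
\]
We shall use the following bounds from~\cite[Theorem~1]{M}, which hold for all data:
\begin{equation}\label{known}
 \UB G\le D,\qquad \UB R_\zeta\le\varrho .
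\end{equation}

\begin{theorem}[The graph and its ranges]\label{main}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For all data, $\HH G=\cD_*$.
\item[\textup{(b)}] If no factor vanishes, then $\BB G$ exists and equals $D(\Gamma)$.
\item[\textup{(c)}] For every $\zeta\in E$ we have $\Gamma\le\HH R_\zeta\le\min(r,\cD_*)$. For $\zeta\in W$ we have $\HH R_\zeta=\Gamma$, and also $\BB R_\zeta=\Gamma$ if no factor vanishes.
\end{enumerate}
\end{theorem}
Proposition~\ref{nobox} shows that the hypothesis in (b) cannot be omitted.

\begin{theorem}[Criterion for equality]\label{criterion}
We have $\HH G=D$ if and only if the condition
\begin{equation}\label{crit}
 h_V(p_u)\ge(u-\dim V)\,\chi_v(p_u)\qquad\text{whenever }W\subset V\subset E
\end{equation}
holds for $u=\varrho$. In that case $\BB G=D$, and $\HH R_\zeta=\BB R_\zeta=\varrho$ for every $\zeta\in E$. If no factor vanishes, then $\HH G=\BB G$ if and only if \eqref{crit} holds for $u=\Gamma$.
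\end{theorem}
If $W=E$, condition \eqref{crit} holds trivially for $u=\varrho$.

Linear images reduce to graphs and ranges as in~\cite[Section~6]{M}. Let $\Pi(t,y)=tv+Ly$ be linear. Then $\Pi(t,f(t))=Ly_0+tz_*+L\tilde f(t)$ with $z_*=v+L(y_N-y_0)$. The function $L\tilde f$ is an interpolant with the same widths and factors, for which $E,W,v_*$ become $L(E),L(W),Lv_*$. If $z_*\notin L(E)$, then $\Pi(G)$ is affinely equivalent to its graph. Otherwise $\Pi(G)$ is a translate of its range $R_\zeta$ with $\zeta=z_*+Lv_*$.

\begin{corollary}[No exact overlaps]\label{free}
Suppose that no factor vanishes and that the maps $x\mapsto s_ix+\sum_{k<i}s_k$, $0\le i<N$, freely generate a semigroup. Then for all interpolation points and every $\Pi$ with $j=\dim L(E)\ge1$,
\[
 \HH\Pi(G)=\BB\Pi(G)=
 \begin{cases}D(\min(q,j)),&z_*\notin L(E),\\ \min(q,j),&z_*\in L(E).\end{cases}
\]
\end{corollary}
\begin{proof}
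By the reduction above, it suffices to verify \eqref{crit} with $u=\varrho$ for arbitrary data with these factors. Let $W\ne E$. The $\Delta_i$ span $E$, so $E=W\oplus\R v_*$. Let $\vartheta$ be the functional with kernel $W$ and $\vartheta(v_*)=-1$. Then $\vartheta(\Delta_i)=s_i-b_i$, and hence $\vartheta(d_i)=\sum_{k<i}s_k$. Thus the system on $E/W$ is the free system in the statement, and
\[
 h_W(p_\varrho)=h(p_\varrho)=\varrho\chi_v+(D-\varrho)\chi_t\ge\varrho\chi_v.\qedhere
\]
\end{proof}

\section{Upper bounds}\label{upper}
Identify $E/W$ with the orthogonal complement of $W$, and write $\bar z$ for the class of $z$. Let $N_\delta$ denote the covering number at scale $\delta$. For a bounded random vector $Y$, let $H_x(Y)$ be the entropy of its cell in the cubical grid of mesh $e^{-x}$. Moving $Y$ by $O(e^{-x})$, or changing $x$ by $O(1)$, changes $H_x(Y)$ by $O(1)$.

Suppose that $x\le x'$ and that, given a discrete variable $U$, the vector $Y$ lies in a ball of radius $O(e^{-x})$. Then $U$ determines the coarse cell up to $O(1)$ choices, and so does the fine cell. The chain rule gives
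\begin{equation}\label{incr}
 H_{x'}(Y)-H_x(Y)\ge H_{x'}(Y\mid U)-O(1).
\end{equation}

\begin{lemma}[Concatenated words]\label{concat}
Let $p\in\cP$ be the law of a concatenation $w^1\cdots w^l$ of independent random words. Suppose that each $w^i$ has deterministic letter counts, and put $x_i=-\log a_{w^i}$. Then, with $C$ depending only on the data,
\[
 \gamma(p)\chi_v(p)\ge\min\Big\{h(p),\ \sum_{i=1}^l\big(r_Wx_i+H_{x_i}(\bar d_{w^i})-C\big)\Big\}.
\]
\end{lemma}
\begin{proof}
Let $(T,Z)$ be the point coded by a sequence of independent words with law $p$. Apply \eqref{incr} to $\bar Z$ once for each of the first $nl$ subwords, taking for $U$ the letters that precede it. This gives
\[
 H_{n\chi_v}(\bar Z)\ge n\sum_i\big(H_{x_i}(\bar d_{w^i})-C\big).
\]
For $V\supset W$, the map $\varphi^V$ of the first $n$ words determines $Z$ modulo $V$ up to $O(e^{-n\chi_v})$. Hence $H_{n\chi_v}(\bar Z)\le nh_V+(\dim V-r_W)n\chi_v+o(n)$. Compare the two bounds and let $n\to\infty$.
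\end{proof}

Call a random sequence in $J^{\mathbb N}$ \emph{$n$-typed} if each of its first $n$ blocks of length $n$ has deterministic letter counts. No independence is assumed. Any random sequence becomes $n$-typed after conditioning on an event of probability $e^{-O(n\log n)}$.

Let $(T,Z)$ be the point coded by an $n$-typed sequence, and let $w_{[l]}$ consist of its first $l$ blocks, $0\le l\le n$. Put
\begin{gather*}
 \tau_l=-\log b_{w_{[l]}},\qquad \sigma_l=-\log a_{w_{[l]}},\qquad h_l=H(w_{[l]}),\\
 g_l=r_W\sigma_l+H_{\sigma_l}(\bar Z),\qquad \kappa_l=h_l-g_l .
\end{gather*}
Both $\tau_l$ and $\sigma_l$ are comparable to $nl$. Time intervals of distinct words of equal length have disjoint interiors, so $h_l-h_m\le\tau_l-\tau_m$ for $m\le l$.

If $W\ne0$, call $l$ a \emph{record} when $\tau_l-\sigma_l\ge\tau_m-\sigma_m$ for all $m\le l$. If $W=0$, call every index a record.

\begin{lemma}[Entropy of the pieces]\label{pieces}\leavevmode
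\begin{enumerate}
\item We have $\min(h_l,g_l)\le\Gamma\sigma_l+O(1)$. If $l\ge1$ and $\tau_l\ge\sigma_l$, then
\[
 \min(h_l,g_l)/\sigma_l+\kappa_l^+/\tau_l\le\cD_*+O(1/n).
\]
\item Let $k\le l$, let $m$ be the last record not exceeding $k$, and let $\zeta\in W$. Then
\begin{align*}
 h_k+H_{\sigma_l}(Z+\zeta T\mid w_{[k]})-\log(1+|\zeta|)
 &\le h_m+\sigma_k-\sigma_m+g_l-g_k+O(n)\\
 &\le g_l+\kappa_m+O(n).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For the law $p$ of $w_{[l]}$, Lemma~\ref{concat} with a single word gives $\gamma(p)\sigma_l\ge\min(h_l,g_l)-O(1)$. If $\tau_l>\sigma_l$, substitute this in $\cD(p)$. If $\tau_l=\sigma_l$, the left side of the displayed inequality is $h_l/\tau_l\le1$.

(2) Write $w=w_{[k]}$ and $\lambda=(\tau_m-\sigma_m)-(\tau_k-\sigma_k)\ge0$. Summing over the ways of singling out one letter of $w$, we have
\begin{equation}\label{shear}
 v_w=\sum_{w=w'iw''}s_{w'}v_ib_{w''}.
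\end{equation}
There are at most $n^2$ terms, and each has norm at most $e^{O(n)-\sigma_j-(\tau_k-\tau_j)}$ for some $j\le k$. By the definition of a record,
\begin{equation}\label{tube}
 |v_w+b_w\zeta|\le(1+|\zeta|)\,e^{\lambda-\sigma_k+O(n)}.
\end{equation}
For $W=0$ the left side vanishes.

Given $w$, the $W$-component of $Z+\zeta T$ lies within $O(e^{-\sigma_k})$ of a segment of length $|v_w+b_w\zeta|$. Its conditional entropy at mesh $e^{-\sigma_l}$ is therefore at most
\[
 \log(1+|\zeta|)+\lambda+r_W(\sigma_l-\sigma_k)+O(n).
\]
The other component is $\bar Z$. By \eqref{incr} its conditional entropy is at most $H_{\sigma_l}(\bar Z)-H_{\sigma_k}(\bar Z)+O(1)$. Since $h_k+\lambda\le h_m+\sigma_k-\sigma_m$, the first inequality follows. For the second, either $m=k$, or $r_W\ge1$ and $g_k-g_m\ge\sigma_k-\sigma_m-O(1)$.
\end{proof}

\begin{proposition}[Hausdorff dimension]\label{upH}
We have $\HH G\le\cD_*$, and $\HH R_\zeta\le\Gamma$ for $\zeta\in W$.
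\end{proposition}
\begin{proof}
Let $K$ be the set of points coded by $J^{\mathbb N}$. The graph is affine over a branch with zero factor, so $\widetilde G$ is the union of $K$ and countably many segments. It suffices to treat $K$ and its images.

Let $1<\beta<\HH K$. Lift a Frostman measure of exponent $\beta$ from $K$ to $J^{\mathbb N}$, and condition it to be $n$-typed, with $n$ large. Then
\begin{equation}\label{frost}
 H_x(T,Z)\ge\beta x-O(n\log n)\qquad(x\ge0).
\end{equation}
There is a record in $[\sqrt n,n]$. Otherwise, by \eqref{tube}, each piece $F_{w_{[n]}}(K)$ would have diameter at most $e^{-\tau_n+O(n^{3/2})}$. This would give $H_{\tau_n}(T,Z)\le\tau_n+O(n^{3/2})$, contrary to \eqref{frost}.

Choose a record $l\in[1,n]$ that maximizes
\[
 \kappa_l^+/\tau_l+4\log l/\log n .
\]
The first term lies in $[0,1]$ and the maximum is at least $2$. Hence $l\ge n^{1/4}$, so that $n\log n=o(\sigma_l)$. Also $\tau_l\ge\sigma_l$. For $W\ne0$ this holds at every record. For $W=0$ the opposite inequality would give $H_{\tau_l}(T,Z)\le h_l+O(1)\le\tau_l+O(1)$, contrary to \eqref{frost}.

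Let $k\le l$ be minimal with $\tau_k\ge\sigma_l$, and let $m$ be the last record not exceeding $k$. Then $\tau_m\le\sigma_l+O(n)$. If $m\ge1$, the choice of $l$ and the inequality $m\log(l/m)\le l$ give
\[
 \kappa_m\le\tau_m\frac{\kappa_l^+}{\tau_l}+\frac{4\tau_m\log(l/m)}{\log n}
 \le\sigma_l\frac{\kappa_l^+}{\tau_l}+o(\sigma_l).
\]
The final bound also holds for $m=0$, since $\kappa_0\le0$. Each of $w_{[k]}$ and $w_{[l]}$ determines $T$ up to $e^{-\sigma_l}$. Lemma~\ref{pieces}(2), applied to the pairs $(k,l)$ and $(l,l)$, yields
\[
 H_{\sigma_l}(T,Z)\le\min\big\{g_l+\sigma_l\kappa_l^+/\tau_l,\ h_l\big\}+o(\sigma_l).
\]
By Lemma~\ref{pieces}(1) the right side is at most $(\cD_*+o(1))\sigma_l$. Thus \eqref{frost} gives $\beta\le\cD_*$.

For the range, start with a Frostman measure of exponent $\beta>1$ on the image of $K$. Then \eqref{frost} holds for $Z+\zeta T$, and again there is a record $l\ge\sqrt n$. Lemma~\ref{pieces}(2) with $k=0$ and with $k=l$ gives
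\[
 H_{\sigma_l}(Z+\zeta T)\le\min(g_l,h_l)+O(n)\le\Gamma\sigma_l+O(n).
\]
Hence $\beta\le\Gamma$.
\end{proof}

\begin{proposition}[Box dimension]\label{upB}
If no factor vanishes, then $\UB G\le D(\Gamma)$, and $\UB R_\zeta\le\Gamma$ for $\zeta\in W$.
\end{proposition}
\begin{proof}
If $W=E$, then $\Gamma=\gamma(p_q)=\varrho$ and \eqref{known} applies. Otherwise $E=W\oplus\R v_*$. The image of $\widetilde G$ in the line $E/W$ is then an interval containing $0$ and $-\bar v_*\ne0$. We first show that for each $u>\Gamma$,
\begin{equation}\label{cover}
 N_\delta(R_\zeta)\le C_u(1+|\zeta|)\delta^{-u}\qquad(\zeta\in W,\ 0<\delta\le1).
\end{equation}

Let $\delta=e^{-x}$, where we may assume $x\ge2$. Choose one code for each grid cell of mesh $\delta$ that meets $R_\zeta$, and give these codes equal weights. Condition this law to be $n$-typed, with $n=O(\sqrt x)$ large enough that $\sigma_n\ge x$. Let $l$ be minimal with $\sigma_l\ge x$, let $m$ be the last record not exceeding $l$, and put $y=\sigma_l-\sigma_m$. We have $g_l\le g_m+ry+O(1)$. Lemma~\ref{pieces}(2) with $k=l$ and with $k=0$ gives
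\[
 \log N_\delta(R_\zeta)\le\min(h_m+y,\ g_m+ry)+\log(1+|\zeta|)+O(n\log n).
\]
Stop all words when first $a_w\le e^{-y}$. The resulting points $\bar d_w$ are $O(e^{-y})$-dense in the interval above, and the words have only $x^{O(1)}$ different letter counts. Hence there is a random word $w'$ with deterministic letter counts such that $-\log a_{w'}=y+O(1)$ and
\[
 H(w')\ge H_y(\bar d_{w'})\ge y-O(\log x).
\]
Take $w'$ independent of $w_{[m]}$ and apply Lemma~\ref{concat} to $w_{[m]}w'$. Since $r=r_W+1$, we obtain $\min(h_m+y,g_m+ry)\le\Gamma\sigma_l+O(\log x)$. As $\sigma_l=x+O(n)$, this proves \eqref{cover}.

Now let $\beta>D(\Gamma)$. Choose $u>\Gamma$ so that
\[
 \theta=\max\Big\{\sum_ia_i^ub_i^{\beta-u},\ \sum_ib_i^\beta\Big\}<1 .
\]
Stop words when first $b_w\le\delta$. There are $O(1/\delta)$ such words, each with $b_w$ comparable to $\delta$. The vertical projection of $F_w(\widetilde G)$ is a translate of $s_wR_{v_w/s_w}$. Therefore
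\[
 N_\delta(F_w(\widetilde G))\le C\big(1+\delta^{-u}(a_w+|v_w|)^u\big).
\]
For $a_w\ge\delta$ this follows from \eqref{cover}. For $a_w<\delta$ the piece lies within $O(\delta)$ of a segment of length $|v_w|$. By \eqref{shear},
\[
 \sum_{|w|=k}b_w^{\beta-u}(a_w+|v_w|)^u\le C(k+1)^{u+1}\theta^k ,
\]
which is summable in $k$. Summing over the stopped words gives $N_\delta(\widetilde G)=O(\delta^{-\beta})$.
\end{proof}

\section{A projection theorem for arbitrary shear span}
Self-similar measures are exact dimensional~\cite{fh}. In particular $H_x(Y)/x\to\dim\nu$ when $Y$ has a self-similar law $\nu$.

\begin{littheorem}[Homothetic systems]\label{homothetic}
Let $\nu$ be a self-similar measure for finitely many maps $z\mapsto s_iz+d_i$, $0<|s_i|<1$, of a Euclidean space. Let $\chi>0$ be the Lyapunov exponent and $h_V$ the random walk entropy of the system modulo a subspace $V$. Then
\[
 \dim\nu=\min_V\,(\dim V+h_V/\chi).
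\]
\end{littheorem}
On the line this is the theorem of~\cite{oai,kk}. Kittle and Kogler report in~\cite{kk} that their supplementary material extends it to all dimensions when the rotation group is virtually solvable. We claim no novelty for Theorem~\ref{homothetic}. We include a proof because it follows quickly from the lemmas needed for the next theorem.

A \emph{homogeneous system} consists of $M\ge2$ maps of $\R\times E$,
\[
 (t,z)\mapsto(t_i+\rho t,\ d_i+v_it+Sz),\qquad 0<\rho<S<1,
\]
such that the intervals $t_i+[0,\rho]\subset[0,1]$ have disjoint interiors and every $v_i$ lies in $W=\operatorname{span}\{v_i-v_k\}$. In this section these symbols refer to the homogeneous system. Let $(T,Z)$ be coded by independent uniform letters. Put $Y_\zeta=Z+\zeta T$ and $\chi=\log(1/S)$. The law $\nu$ of $Z$ modulo $W$ is self-similar.

\begin{theorem}\label{hom}
For every homogeneous system and every bounded set $B\subset E$,
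\[
 \liminf_{x\to\infty}\ \inf_{\zeta\in B}\frac{H_x(Y_\zeta)}x\ \ge\ \gamma_0:=\min\Big\{\frac{\log M}\chi,\ \dim W+\dim\nu\Big\}.
\]
\end{theorem}

\paragraph{Plan of the proofs.} We smooth the measure with Gaussian noise and examine its Fisher information. If this degenerates in some direction, that direction contributes a full unit of dimension, and we pass to the quotient (Lemma~\ref{sat}). Otherwise every close pair of cylinders reveals a definite amount of information (Lemma~\ref{gain}). Only $o(n)$ information about the first $n$ letters is revealed below their natural scale. So there are few close pairs, and little entropy is hidden below that scale (Lemma~\ref{match}).

\subsection{Gaussian entropy estimates}
Gaussian smoothing was used in this setting by Breuillard and Varj\'u~\cite{bv}. For the standard facts on mutual information $I$ and Fisher information see~\cite{ct}. Let $\cN$ be an independent standard Gaussian vector, and put $I_x(Y)=I(Y;e^xY+\cN)$. We write $I_x(Y\mid U)$ for its average over the conditional laws given $U$.

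The quantity $I_x(Y)$ increases with $x$, and $I_x(sY+b)=I_{x+\log|s|}(Y)$. It is at most $R^2/2$ if $Y$ lies in a ball of radius $Re^{-x}$. Moreover $I_x(Y)=H_x(Y)+O(1)$, with a constant depending only on the dimension. The upper bound follows by conditioning on the cell of $Y$. The lower bound holds because the index of this cell differs from the rounded observation by an integer vector of bounded second moment. By data processing,
\begin{equation}\label{mono}
 I_x(Y)-I_x(Y\mid U)=I(U;e^xY+\cN)\in[0,H(U)]\quad\text{is nondecreasing in }x .
\end{equation}
Thus conditioning can only decrease the increments of $I_x$.

If $\phi$ is the density of $e^xY+\cN$, put $\cJ_x(Y;\theta)=\int(\partial_\theta\phi)^2/\phi$. This is a quadratic form in $\theta$, bounded by $|\theta|^2$ and convex in the law of $Y$. It obeys the same scaling rule as $I_x$. Independent noise decreases Fisher information, so
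\begin{equation}\label{fisher}
 \cJ_{x'}(Y;\theta)\le e^{2(x-x')}\cJ_x(Y;\theta)\qquad(x'\le x).
\end{equation}

\begin{lemma}[A saturated direction]\label{sat}
Let $|\theta|=1$ and let $P$ be the orthogonal projection onto $\theta^\perp$. Suppose that, given $U$, the vector $Y$ lies in a ball of radius $Re^{-x}$. Then for $L>0$,
\[
 I_{x+L}(Y)-I_x(Y)\ge L+I_{x+L}(PY\mid U)-R^2/2-e^{2L}\cJ_{x+L}(Y;\theta).
\]
\end{lemma}
\begin{proof}
Put $X=e^{x+L}Y$. Obtain $\cN_1$ from $\cN$ by adding independent Gaussian noise of variance $e^{2L}-1$ along $\theta$. Obtain $\cN_2$ from $\cN_1$ by doing the same in all directions of $\theta^\perp$. Then $I(X;X+\cN_2)=I_x(Y)$.

Passing from $\cN$ to $\cN_1$ raises the differential entropy of the noise by $L$. By de Bruijn's identity and monotonicity of Fisher information, it raises that of the observation by at most $e^{2L}\cJ_{x+L}(Y;\theta)$. Hence
\[
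 I(X;X+\cN)-I(X;X+\cN_1)\ge L-e^{2L}\cJ_{x+L}(Y;\theta).
\]
As in \eqref{mono}, conditioning on $U$ decreases the difference $I(X;X+\cN_1)-I(X;X+\cN_2)$. After conditioning, its first term is at least $I_{x+L}(PY\mid U)$ and its second is at most $R^2/2$.
\end{proof}

\begin{lemma}[Gain from a pair]\label{gain}
For $c,c_0\in(0,1)$ there are $\varepsilon>0$ and integers $L_0,L\ge1$ with the following property. Put $\nabla_j=I_{j-L_0}-I_{j-L_0-L}$. Let $Y^0,Y^1$ be bounded random vectors and $v$ a fixed vector such that
\[
 c_0e^{-j}\le|v|\le2e^{-j},\qquad |Y^1-Y^0-v|\le\varepsilon e^{-j},\qquad \min_{|\theta|=1}\cJ_{j-L_0}(Y^0;\theta)\ge c .
\]
If $\xi$ is an independent fair bit, then $\nabla_j(Y^\xi)\ge\nabla_j(Y^\xi\mid\xi)+\varepsilon$.
\end{lemma}
\begin{proof}
Put $c_1=c^{3/2}/(2\sqrt3)$ and choose $L_0$ with $2e^{-L_0}\le c_1$. Let $x=j-L_0$ and $\theta=v/|v|$, and let $\phi_i$ be the density of $e^xY^i+\cN$. The score $\partial_\theta\phi_0/\phi_0$ is a conditional expectation of $-\langle\cN,\theta\rangle$, so its fourth moment is at most $3$. H\"older's inequality gives $\|\partial_\theta\phi_0\|_1\ge2c_1$. Also $\|\partial_\theta^2\phi_0\|_1\le2$. For $y=e^xv$, Taylor's formula yields
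\[
 \|\phi_0(\cdot-y)-\phi_0\|_1\ge2c_1|y|-|y|^2\ge c_1c_0e^{-L_0}=:2c_2 .
\]
Take $\varepsilon=c_2^2/16$. The coupling gives $\|\phi_1-\phi_0(\cdot-y)\|_1\le\varepsilon$, so $\|\phi_1-\phi_0\|_1\ge c_2$. By Pinsker's inequality, $I(\xi;e^xY^\xi+\cN)\ge c_2^2/8=2\varepsilon$.

Conditioning on $(Y^0,Y^1)$, which is independent of $\xi$, shows that $I(\xi;e^{x-L}Y^\xi+\cN)\le2e^{-2L}$. Choose $L$ so that this is at most $\varepsilon$, and use \eqref{mono}.
\end{proof}

\subsection{Close pairs and hidden entropy}
Put $\scl(y)=\lfloor-\log|y|\rfloor$ and $\scl(0)=\infty$. Let $X$ be a random vector with finite support $A$. A \emph{$j$-matching} assigns nonnegative weights to the pairs $\{y,y'\}\subset A$ with $\scl(y-y')=j$, so that the total weight at each $y$ is at most $\PP(X=y)$. Let $m_j(X)$ be twice the largest total weight, and put $\cE(X)=\sum_jm_j(X)$.

An optimal matching defines an auxiliary random variable $U_j$. With probability $m_j(X)$, the law of $X$ given $U_j$ is uniform on a pair of scale $j$. Otherwise it is a point mass.

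Part~(1) of the next lemma is a multidimensional form of the key inequality of~\cite[Lemma~3.2]{oai} and~\cite[Theorem~1.3]{kk}.

\begin{lemma}\label{match}
The following hold with constants that also depend on the dimension.
\begin{enumerate}
\item If $X_1,\dots,X_k$ are independent copies of $X$, then
\[
 H(X)\le H(X_1+\dots+X_k)/k+C_k(1+\cE(X)).
\]
\item If the nonzero differences in $A$ have at most $K$ different scales, then $H(X)\le\delta K+C_\delta\,\cE(X)$ for every $\delta>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{A coding of $A$.} Fix an optimal $j$-matching for each $j$. Let $B(y)$ be the set of $j$ for which this matching uses all the mass of $y$. Then $\E|B(X)|\le\cE(X)$. By optimality, $\scl(y-y')\in B(y)\cup B(y')$ whenever $y\ne y'$.

Given $y\in A$, start with $A_0=A$ and $j_0=-\infty$. Suppose that $y\in A_l$ and that all differences in $A_l$ have scale greater than $j_l$. By a fixed rule choose a centre $z_l\in A_l$ that maximizes $\min\{j\in B(z_l):j>j_l\}$, where $\min\varnothing=\infty$. Stop if $y=z_l$. Otherwise put $j_{l+1}=\scl(y-z_l)$. Let $A_{l+1}$ consist of those $y'\in A_l$ with $\scl(y'-z_l)=j_{l+1}$ that lie in the cell of $y$ in a fixed grid of diameter $e^{-j_{l+1}-1}$. Given the earlier steps and $j_{l+1}$, this cell is specified by one of $C$ labels.

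Since $j_{l+1}\in B(y)\cup B(z_l)$, the choice of $z_l$ forces $B(y)$ to meet $(j_l,j_{l+1}]$. The number $\ell(y)$ of steps is thus at most $|B(y)|$, and $\E\ell(X)\le\cE(X)$.

\emph{Proof of (2).} A point is determined by its set of scales $j_l$ and their labels. Hence $\sum_ye^{-\tau\ell(y)}\le(1+Ce^{-\tau})^K$ for $\tau>0$. Gibbs' inequality gives $H(X)\le\tau\cE(X)+Ce^{-\tau}K$.

\emph{Proof of (1).} We reveal the codes of $X_1,\dots,X_k$ in stages. Let $z^i$ be the current centre for $X_i$, and put $J_i=\scl(X_i-z^i)$ and $J_*=\min_iJ_i$. If $J_*=\infty$, announce this and stop. Otherwise reveal $J_*$, the first $i$ with $J_i=J_*$, and the next label of $X_i$. Each history is a product event, so the $X_i$ remain conditionally independent. The expected number of stages is at most $1+k\cE(X)$.

Fix a history and put $Q=\lceil\log2k\rceil$. Let $J'=J_*$ if $J_*<\infty$ and at least two indices satisfy $J_i\le J_*+Q$. Let $J'=\dagger$ otherwise. By independence and the Cauchy--Schwarz inequality,
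\[
 \sum_{j\in\mathbb Z}\PP(J'=j)^{1/2}\le\sum_{i\ne i'}\sum_{j}\big(\PP(J_i=j)\,\PP(j\le J_{i'}\le j+Q)\big)^{1/2}\le k^2\sqrt{Q+1}.
\]
The entropy of a probability vector $(\pi_j)$ is at most $2\log\sum\pi_j^{1/2}$, so $H(J')=O_k(1)$.

If $J'=\dagger$, then either all terms of $\sum_i(X_i-z^i)$ vanish, or one term is at least twice as long as all the others together. The scale of this sum then determines $J_*$ up to three choices. Each stage therefore has entropy $O_k(1)$ given the history and $\sum X_i$. The chain rule gives
\[
 kH(X)-H\Big(\sum X_i\Big)=H\Big(X_1,\dots,X_k\Bigm|\sum X_i\Big)\le O_k(1)\,(1+k\cE(X)).\qedhere
\]
\end{proof}

\subsection{Homothetic systems}
\begin{proof}[Proof of Theorem~\ref{homothetic}]
Let there be $M$ maps, and put $x_*=\max_i\log(1/|s_i|)$. Write $Y=d_w+s_wY'$, where $w$ is the random prefix of length $n$ and $Y,Y'$ have law $\nu$. The letter counts of $w$ have entropy $O(\log n)$, and $\E\big|\log|s_w|+n\chi\big|=O(\sqrt n)$. Conditioning on the counts gives
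\begin{equation}\label{discrete}
 H_{n\chi}(d_w)=H_{n\chi}(Y)+O(\sqrt n)=n\chi\dim\nu+o(n).
\end{equation}
The left side is at most $H(\varphi^V_w)+n\chi\dim V+O(1)$. This proves $\dim\nu\le\dim V+h_V/\chi$ for every $V$. We find a $V$ satisfying the reverse inequality by induction on the ambient dimension. Dimension zero is trivial.

\emph{Case 1: the infimum of $\cJ_x(Y;\theta)$ over $x\in\R$ and $|\theta|=1$ is zero.} Take $x_k$ and unit vectors $\theta_k\to\theta$ with $\varepsilon_k=\cJ_{x_k}(Y;\theta_k)\to0$. By \eqref{fisher}, $\cJ_x(Y;\theta_k)\le e^{2x_*}\varepsilon_k$ for $x\in[x_k-x_*,x_k]$. Convexity gives $\cJ_x\le\sum_ip_i\cJ_{x+\log|s_i|}$, which extends this bound to all $x\ge x_k$. Hence $\cJ_x(Y;\theta)\to0$ as $x\to\infty$.

Apply Lemma~\ref{sat}, taking for $U$ the shortest prefix whose ratio has modulus at most $e^{-x}$. We obtain
\[
 \liminf_{x\to\infty}\big(I_{x+L}(Y)-I_x(Y)\big)\ge L+I_{L-x_*}(PY)-O(1).
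\]
Sum over consecutive intervals of length $L$, and then let $L\to\infty$. This gives $\dim\nu\ge1+\dim P_*\nu$. The inductive hypothesis for $P_*\nu$ supplies the required subspace $V\ni\theta$.

\emph{Case 2: the infimum is positive.} Let $\Psi(x)$ be the information in $e^xY+\cN$ about the first letter. It is bounded and nondecreasing. By \eqref{mono} and telescoping,
\[
 \Psi_n(x):=I_x(Y)-I_x(Y\mid w)=\sum_{i<n}\E\,\Psi\big(x+\log|s_{w_1\cdots w_i}|\big).
\]
The law of large numbers gives $\Psi_n(\infty)-\Psi_n(n\chi-C)=o(n)$ for each fixed $C$.

Fix $m$ and let $n$ be a multiple of $m$. Put $j_0=\lceil n\chi\rceil$. Let $U$ record the letter counts in each of the $n/m$ blocks of $w$, and the cell of $d_w$ in a grid of diameter $e^{-j_0}$. Let $X_U$ have the law of $d_w$ given $U$. Its differences have scales at least $j_0$, and $s_w$ is determined by $U$.

Condition on $U$ and on the variable $U_j$ for $X_U$. Apply Lemma~\ref{gain} to $y+s_wY'$ and $y'+s_wY'$ for each matched pair $\{y,y'\}$. Together with \eqref{mono} this gives
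\[
 \varepsilon\,\E m_j(X_U)\le\nabla_j(Y)-\nabla_j(Y\mid w)=\Psi_n(j-L_0)-\Psi_n(j-L_0-L).
\]
Summing over $j\ge j_0$, we find $\E\,\cE(X_U)=o(n)$.

Given $U$, the translation of each block enters $d_w$ with a deterministic coefficient. A sum of $k$ copies of $X_U$ is thus determined by the multiset of $k$ words in each block position. It takes at most $(k+1)^{M^mn/m}$ values. The pair $(U,d_w)$ determines the map $\varphi^0_w$. So \eqref{discrete} and Lemma~\ref{match}(1) give
\[
 nh_0\le n\chi\dim\nu+\frac nmM\log(m+1)+\frac nmM^m\frac{\log(k+1)}k+o(n).
\]
Divide by $n$, and let $n$, $k$ and $m$ tend to infinity in this order. We obtain $\dim\nu\ge h_0/\chi$, so $V=0$ works.
\end{proof}

\subsection{Slopes and induction on the dimension}
\begin{proof}[Proof of Theorem~\ref{hom}]
Put $\zeta^i=(\rho\zeta+v_i)/S$ and $\zeta^{wi}=(\zeta^w)^i$. These maps of the slope have ratio $\rho/S<1$. Enlarge $B$ to a closed invariant ball, and let $\eta$ be their stationary measure for uniform weights. Given a prefix $w$ of length $n$,
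\begin{equation}\label{cyl}
 Y_\zeta=d_w+\zeta t_w+S^n(Z'+\zeta^wT'),
\end{equation}
where $(T',Z')$ is an independent copy of $(T,Z)$. Put
\[
 \Phi(x)=\int I_x(Y_\zeta)\,d\eta(\zeta),\qquad \alpha=\limsup_{x\to\infty}\Phi(x)/x .
\]

\emph{1. Reduction to the average.} Fix $m$. For large $n$ and every $\zeta\in B$, the slope $\zeta^w$ can be coupled to within $S^m$ of a slope with law $\eta$. By \eqref{incr} and \eqref{cyl},
\[
 H_{(n+m)\chi}(Y_\zeta)-H_{n\chi}(Y_\zeta)\ge\Phi(m\chi)-O(1),
\]
with a constant independent of $m,n,\zeta$. Summing shows that the lower limit in the theorem is at least $\alpha$. We prove $\alpha\ge\gamma_0$ by induction on $\dim E$. If $W=0$, then $\eta=\delta_0$ and $\alpha=\dim\nu$. Assume from now on that $W\ne0$.

\emph{2. The limiting Fisher information.} By \eqref{cyl}, convexity and stationarity, the forms $Q_n=\int\cJ_{n\chi}(Y_\zeta;\cdot)\,d\eta$ decrease to a form $Q_\infty$. For fixed $m$ the form $\cJ_{m\chi}(Y_\zeta;\cdot)$ is continuous in $\zeta$, by dominated convergence. Hence, uniformly for $\zeta\in B$,
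\[
 \cJ_{(n+m)\chi}(Y_\zeta;\theta)\le\E_{|w|=n}\,\cJ_{m\chi}(Y_{\zeta^w};\theta)\longrightarrow Q_m(\theta)\qquad(n\to\infty).
\]
Thus $\cJ_{n\chi}(Y_\zeta;\theta)\le Q_\infty(\theta)+o(1)$ uniformly, while its $\eta$-mean is at least $Q_\infty(\theta)$. By polarization, $\cJ_{n\chi}(Y_\zeta;\cdot)\to Q_\infty$ in $\eta$-probability.

Suppose that $Q_\infty(\theta)=0$ for a unit vector $\theta$. Projection $P$ onto $\theta^\perp$ gives a homogeneous system with shear span $PW$ and stationary slope measure $P_*\eta$. Denote its quantities by $\Phi^P$, $\nu^P$ and $\gamma_0^P$. Apply Lemma~\ref{sat} with $U=w$ and integrate against $\eta$. This gives
\[
 \liminf_{n\to\infty}\big(\Phi((n+m)\chi)-\Phi(n\chi)\big)\ge m\chi+\Phi^P(m\chi)-O(1).
\]
By induction, $\alpha\ge1+\gamma_0^P$. If $\theta\in W$, then $\dim PW=\dim W-1$ and $\dim\nu^P=\dim\nu$. If $\theta\notin W$, then $\dim PW=\dim W$ and $\dim\nu^P\ge\dim\nu-1$. In both cases $1+\gamma_0^P\ge\gamma_0$.

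It remains to treat a positive definite $Q_\infty$. By \eqref{fisher} there is then $c>0$ such that the sets
\[
 B_x=\Big\{\zeta\in B:\min_{|\theta|=1}\cJ_x(Y_\zeta;\theta)<c\Big\}
\]
satisfy $\eta(B_x)\to0$ as $x\to\infty$. We shall prove that $\alpha\ge(\log M)/\chi$.

\emph{3. Counting close pairs.} Fix $\zeta$, and let $w$ be a uniform word of length $n$. Put
\[
 \Theta=(\Theta_1,\Theta_2)=\big(\zeta^w,\ S^{-n}(d_w+\zeta t_w)\big),\qquad Y=S^{-n}Y_\zeta=Z'+\Theta_1T'+\Theta_2 .
\]
Let $U$ be the cell of $\Theta$ in a grid of diameter one, and let $\Theta_U$ have the corresponding conditional law. Since $\Theta_1$ and $Y-\Theta_2$ are bounded,
\begin{equation}\label{coarse}
 H(U)\le I_{n\chi}(Y_\zeta)+O(1).
\end{equation}

The first two horizontal maps have distinct fixed points $t^1,t^2$. Hence there is $c_0>0$ with the following property. If $\scl(\Theta'-\Theta)=j$, then for some $i\in\{1,2\}$ the vector
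\[
 v=(\Theta_1'-\Theta_1)t^i+\Theta_2'-\Theta_2
\]
satisfies $c_0e^{-j}\le|v|\le2e^{-j}$. Take $\varepsilon,L_0,L$ from Lemma~\ref{gain}, and fix $\ell$ with $\rho^\ell\le\varepsilon$. Let $w'$ be the word formed by the $\ell$ letters following $w$.

Given $w'=i\cdots i$, we have $|T'-t^i|\le\varepsilon$. The versions $Y^0,Y^1$ of $Y$ with coefficients $\Theta,\Theta'$ and the same tail then satisfy $|Y^1-Y^0-v|\le\varepsilon e^{-j}$. Moreover $Y^0$ has the law of a translate of $S^\ell Y_{\zeta'}$, where $\zeta'=\Theta_1^{w'}$. So Lemma~\ref{gain} applies unless $\zeta'\in B_{j-L_0-\ell\chi}$.

Let $\beta_j(\zeta)$ be the probability that $\Theta_1^{w''}\in B_{j-L_0-\ell\chi}$ for some word $w''$ of length $\ell$. By stationarity,
\[
 \int\beta_j\,d\eta\le M^\ell\eta(B_{j-L_0-\ell\chi})\longrightarrow0\qquad(j\to\infty),
\]
uniformly in $n$. Matched pairs containing such an exceptional $\Theta$ have total mass at most $2\beta_j(\zeta)$. Conditioning on $U$, $U_j$ and $w'$, and using \eqref{mono}, we obtain
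\[
 \varepsilon M^{-\ell}\big(\E m_j(\Theta_U)-2\beta_j(\zeta)\big)\le\nabla_j(Y)-\nabla_j(Y\mid w,w').
\]
The right side is nonnegative. Its integral against $\eta$ is $\Psi_n(j-L_0)-\Psi_n(j-L_0-L)$, where now
\[
 \Psi_n(x)=\sum_{k=-\ell}^{n-1}\Psi(x+k\chi),\qquad \Psi(x)=\Phi(x+\chi)-\Phi(x).
\]
By \eqref{mono} and stationarity, $\Psi$ is bounded and nondecreasing. The sum of these integrals over $j\ge0$ is therefore $o(n)$. For each fixed $K$ it follows that
\begin{equation}\label{few}
 \sum_{0\le j\le Kn}\int\E m_j(\Theta_U)\,d\eta=o(n).
\end{equation}

\emph{4. Separation.} Since $W\ne0$, two slope maps have different fixed points. For some $b$ their $b$-th iterates send $B$ to disjoint sets. Let $\omega(\delta)$ be the largest $\eta$-mass of a ball of radius $\delta$. A small ball misses one of these sets, so
\[
 \omega(\delta)\le(1-M^{-b})\,\omega\big((S/\rho)^b\delta\big)
\]
for small $\delta$. Hence $\omega(\delta)\le C\delta^{c'}$ for some $c'>0$.

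Distinct words of length $n$ have left endpoints $t_w$ at least $\rho^n$ apart. Their values of $\Theta_2$ can thus be within $e^{-Kn}$ of each other only for $\zeta$ in a ball of radius $\rho^{-n}e^{-Kn}$. There are at most $M^{2n}$ pairs of words. For a large fixed $K$ and all $\zeta$ outside a set of $\eta$-mass $o(1)$, the $M^n$ values of $\Theta$ are therefore $e^{-Kn}$-separated. For these $\zeta$, Lemma~\ref{match}(2) gives
\[
 n\log M\le H(U)+\delta(Kn+1)+C_\delta\sum_{0\le j\le Kn}\E m_j(\Theta_U).
\]
Integrate, and use \eqref{coarse} and \eqref{few}. We obtain $\log M\le\alpha\chi+\delta K$. Let $\delta\downarrow0$.
\end{proof}

\section{Lower bounds via homogeneous subsystems}\label{blocks}
The following two lemmas adapt~\cite[Lemmas~5.1 and~5.2]{M}.

\begin{lemma}[Two-scale bound]\label{twoscale}
The attractor $\Lambda$ of a homogeneous system satisfies
\[
 \HH\Lambda\ge\frac{\log M}{\log(1/\rho)}+\Big(1-\frac{\log S}{\log\rho}\Big)\gamma_0 .
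\]
For every $\zeta\in E$, its image under $(t,z)\mapsto z+\zeta t$ has Hausdorff dimension at least $\gamma_0$.
\end{lemma}
\begin{proof}
If $\gamma_0=0$, project onto the time axis. Otherwise fix $0<\gamma'<\gamma''<\gamma_0$ and an invariant ball $B$ containing $0$ and the given slope. Let $w$ be a uniform word of large length $k$. By Theorem~\ref{hom} and \eqref{cyl}, $H_{k\chi}(d_w+\zeta t_w)\ge\gamma''k\chi$ for all $\zeta\in B$. Every occupied cell has mass at least $M^{-k}$. So a proportion at least $c=(\gamma''-\gamma')\chi/\log M$ of the words lie in cells of mass at most $S^{k\gamma'}$.

Give these words equal probabilities. Repeat the construction below each of them at its new slope $\zeta^w$. Each child has conditional probability at most $(cM^k)^{-1}$. Inside each parent, after rescaling, a ball of radius $S^k$ meets projected children of total probability at most $CS^{k\gamma'}$. The constant $C$ does not depend on $k$.

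Given $\delta<1$, let $j\le j'$ be maximal with $\rho^{kj}\ge\delta$ and $S^{kj'}\ge\delta$. The projected measure gives mass at most $(CS^{k\gamma'})^{j'}$ to a ball of radius $\delta$.

For $\Lambda$ itself, start at slope zero. A ball of radius $\delta$ meets at most four time intervals of generation $j$. Its mass is therefore at most $4(cM^k)^{-j}(CS^{k\gamma'})^{j'-j}$. In both cases apply the mass distribution principle, and then let $k\to\infty$ and $\gamma'\uparrow\gamma_0$.
\end{proof}

\begin{lemma}[Blocks of one type]\label{types}
Let $p\in\cP$ have $\chi_t>\chi_v$. For all large $n$ there is a homogeneous system consisting of maps $F_w$, with shear span $W$, whose parameters satisfy
\[
 n^{-1}\big(\log M,\ \log(1/\rho),\ \log(1/S)\big)\to(h,\chi_t,\chi_v),\qquad \liminf_{n\to\infty}\gamma_0\ge\gamma(p).
\]
\end{lemma}
\begin{proof}
Let $\nu_p$ be the self-similar measure on $E/W$ with weights $p$. Theorem~\ref{homothetic} gives
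\[
 \gamma(p)=\min(h/\chi_v,\ r_W+\dim\nu_p).
\]
Let $w$ be a concatenation of $n$ independent words with law $p$. Their empirical distribution has entropy $O(\log n)$ and converges to $p$ in probability. The conditional entropies of the cell of $\bar d_w$ are $O(n)$. By \eqref{discrete}, we can condition on an empirical distribution tending to $p$ and retain
\[
 H_{n\chi_v}(\bar d_w)\ge n\chi_v\dim\nu_p-o(n).
\]
The word $w$ is now uniform on the rearrangements of one multiset. There are $e^{nh+o(n)}$ of these.

Append to each such word each permutation of the alphabet $J$. If the resulting common vertical factor is negative, insert a fixed letter with $s_i<0$ before the permutation. The words obtained have common ratios $\rho,S>0$ with the stated limits, so $\rho<S$ for large $n$. Their shears lie in $W$ by \eqref{shear}. Exchanging the last two letters $i,k$ changes the shear by a nonzero multiple of $(b_k-s_k)v_i-(b_i-s_i)v_k$. Hence the shear differences span $W$.

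Let $\hat w$ be uniform on the new words. The suffix moves $d_w$ by $O(S)$, and $\chi=\log(1/S)=n\chi_v+o(n)$. As in the proof of Lemma~\ref{concat}, the quotient measure $\nu$ of the new system satisfies
\[
 \chi\dim\nu\ge H_\chi(\bar d_{\hat w})-C\ge n\chi_v\dim\nu_p-o(n).\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}
Write $\KL$ for relative entropy. For $p$ on $J^k$ and $1\le u\le q$ we have $\KL(p\|p_u^{\otimes k})=u\chi_v+(D(u)-u)\chi_t-h$. Equivalently,
\begin{equation}\label{identity}
 \chi_t\big(D(u)-\cD(p)\big)=\KL(p\|p_u^{\otimes k})+(\chi_t-\chi_v)\big(u-\gamma(p)\big).
\end{equation}
The vector $p_u$ has $\chi_t>\chi_v$. Otherwise its entropy would be at least $D(u)\chi_t>\chi_t$.

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\HH G\ge1$. Lemmas~\ref{twoscale} and~\ref{types} give $\HH G\ge\cD(p)$ whenever $\chi_t>\chi_v$. With Proposition~\ref{upH} this proves (a).

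Each $R_\zeta$ is connected. It is not a point, because $\tilde f$ is not affine. By continuity its diameter is bounded below on bounded sets of slopes. If $\gamma(p)>1$, then $\chi_t\ge h>\chi_v$, so Lemma~\ref{types} applies to $p$. These observations and Lemma~\ref{twoscale} give $\HH R_\zeta\ge\Gamma$ for all $\zeta$. With Theorem~\ref{hom} they also give
\begin{equation}\label{lowcover}
 N_\delta(R_\zeta)\ge c\,\delta^{-u}\qquad(0<\delta\le1)
\end{equation}
for every $u<\Gamma$, uniformly on bounded sets of slopes. The set $R_\zeta$ is a Lipschitz image of $G$ in $E$. Part (c) now follows from (a) and Propositions~\ref{upH} and~\ref{upB}.

For (b), apply Lemma~\ref{types} to $p_\Gamma$. Consider the $M^k$ pieces $F_w(\widetilde G)$, where $w$ consists of $k$ words of the homogeneous system. Their time intervals have length $\rho^k$ and disjoint interiors. Their vertical projections are translates of sets $S^kR_\zeta$ with bounded slopes $\zeta$. By \eqref{lowcover},
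\[
 N_{\rho^k}(\widetilde G)\ge cM^k(S/\rho)^{ku}.
\]
Let $k\to\infty$, then $u\uparrow\Gamma$, and then $n\to\infty$. With the exponents of $p_\Gamma$ we obtain
\[
 \LB G\ge h/\chi_t+(1-\chi_v/\chi_t)\Gamma=D(\Gamma).
\]
Proposition~\ref{upB} gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\Gamma\le u\le q$. We show that $\cD_*=D(u)$ if and only if \eqref{crit} holds. When $\chi_t>\chi_v$, both terms on the right of \eqref{identity} are nonnegative. Thus $\cD_*\le D(u)$. Since $h(p_u)\ge u\chi_v(p_u)$, condition \eqref{crit} implies $\gamma(p_u)=u$, and hence $\cD(p_u)=D(u)$.

Conversely, let $p$ run through a sequence with $\chi_t>\chi_v$ and $\cD(p)\to D(u)>1$. The word length $k$ may vary with $p$. Since $\cD(p)\le1+(1-\chi_v/\chi_t)r$, the quantity $1-\chi_v/\chi_t$ stays bounded away from zero. Also $\chi_t=O(k)$. So \eqref{identity} gives
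\[
 \gamma(p)\to u,\qquad k^{-1}\KL(p\|p_u^{\otimes k})\to0 .
\]
Fix $n$. Concatenate $n$ independent words with law $p$, and cut the result into $k$ words of length $n$. Let $\hat p$ be the average of their laws. Relative entropy is convex, and it is superadditive when the reference measure is a product. Therefore
\[
 \KL(\hat p\|p_u^{\otimes n})\le(n/k)\KL(p\|p_u^{\otimes k})\to0,
\]
and $\hat p\to p_u^{\otimes n}$. Subadditivity and concavity of entropy give $nh_V(p)\le kH_{w\sim\hat p}(\varphi_w^V)$, while $n\chi_v(p)=k\chi_v(\hat p)$. For each $V\supset W$ we conclude that
\[
 u-\dim V\le\limsup\frac{h_V(p)}{\chi_v(p)}\le\frac{H_{w\sim p_u^{\otimes n}}(\varphi_w^V)}{n\chi_v(p_u)} .
\]
Letting $n\to\infty$ proves \eqref{crit}.

By Theorem~\ref{main}, the choices $u=\varrho$ and $u=\Gamma$ give the two equivalences. If \eqref{crit} holds for $u=\varrho$, then $\Gamma=\varrho$. The remaining assertions follow from Theorem~\ref{main}(c) and \eqref{known}.
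\end{proof}

\section{Three examples of dimension gaps}\label{examples}
\begin{proposition}[Both dimensions drop]
Take nine equal widths. Let the first coordinates of $y_0,\dots,y_9\in\R^2$ be
\[
 0,\tfrac13,\tfrac23,\tfrac13,\tfrac23,\tfrac13,\tfrac23,\tfrac13,\tfrac23,1,
\]
and let the $s_i$ be their increments. Let the second coordinate be $1$ for $y_1$ and $0$ otherwise. Put $\psi(\theta)=-\theta\log_3\theta-(1-\theta)\log_3\frac{1-\theta}2$. Then $D=2$, whereas
\[
 \HH G=\tfrac12+\log_3(2+\sqrt7)\approx1.898,\qquad
 \BB G=\tfrac32+\tfrac12\psi(\log_73)\approx1.949 .
\]
\end{proposition}
\begin{proof}
Here $r=q=2$, and $W$ is the second coordinate axis. On $E/W$, seven maps send $[0,1]$ onto its middle third, and one map sends it onto each outer third. Let $p$ be a law on $J^k$, and let $\theta$ be the mean frequency of the seven middle letters. A composition is determined by its orientation and its ternary interval. Middle digits of that interval correspond exactly to middle letters. Hence
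\[
 h_W/\chi_v\le\psi(\theta),\qquad h/\chi_v\le\psi(\theta)+\theta\log_37 .
\]
Both are equalities for the law on $J$ with weight $\theta/7$ on each middle letter and $(1-\theta)/2$ on each outer letter. Thus
\[
 \Gamma=\max_\theta\big(\psi(\theta)+\min(1,\theta\log_37)\big)=1+\psi(\log_73),
\]
because $1/3<\log_73<7/9$. Also $D(\Gamma)=1+\Gamma/2$.

Since $\chi_t=2\chi_v$, we have $\cD(p)\le\psi(\theta)+(1+\theta\log_37)/2$. Equality is attainable when $\theta\ge\log_73$. The right side is largest at $\theta=\sqrt7/(2+\sqrt7)>\log_73$, where it takes the stated value.
\end{proof}

Okamoto's function with parameter $\lambda\in(1/2,1)$ has three equal widths, values $0,\lambda,1-\lambda,1$ and factors $\lambda,1-2\lambda,\lambda$. Here $W=0$ and $\Gamma=\varrho=1$, so $\BB G=1+\log_3(4\lambda-1)$. Theorem~\ref{main}(a) gives $\HH G$ for every $\lambda$. By Theorem~\ref{criterion}, the two dimensions agree exactly when $h_0(p_1)\ge\chi_v(p_1)$, where $p_1=(\lambda,2\lambda-1,\lambda)/(4\lambda-1)$.

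\begin{proposition}[Okamoto's function]
For $\lambda=(\sqrt5-1)/2$ we have $\HH G<\BB G$.
\end{proposition}
The proof uses Garsia's separation argument~\cite{ga} and a quantitative form of the singularity criterion of Lau, Ngai and Rao~\cite{lnr}.
\begin{proof}
The vertical maps are $\varphi_0(x)=\lambda x$, $\varphi_1(x)=\lambda-\lambda^3x$ and $\varphi_2(x)=\lambda x+\lambda^2$. By Theorem~\ref{homothetic}, it suffices to show that their self-similar measure $\nu$ with weights $p_1$ has dimension less than one.

A composition $g$ has \emph{level} $m$ if the modulus $|g|$ of its ratio is $\lambda^m$. Then $g(0)\in\mathbb Z[\lambda]\cap[0,1]$, and its Galois conjugate is $O(\lambda^{-m})$. A nonzero element of $\mathbb Z[\lambda]$ has norm at least one in modulus. So there are $O(\lambda^{-m})$ maps of level $m$.

Let $Q(g)$ be the probability that the random walk $\varphi_{\omega_1}\circ\dots\circ\varphi_{\omega_n}$ visits $g$. Put $L(g)=\log(Q(g)/|g|)$. Then
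\[
 L(gg')\ge L(g)+L(g'),\qquad \nu(g[0,1])\ge|g|e^{L(g)}.
\]
The words $1$, $022$ and $200$ have level three and fix $1/2$. With $A=4\lambda-1<3/2$, their total weight is $\lambda^3(A^{-1}+2A^{-3})>\frac{34}{27}\lambda^3$. Their $n$-fold concatenations represent only two maps. Hence $L$ is unbounded above.

Fix $g$ of level $m$ with $L(g)$ large. For $j\ge0$, begin a trial when the level of the walk first reaches or exceeds $j(m+3)$. The trial succeeds if some initial string of the subsequent letters composes to $g$. Each trial is decided by the time the next begins, so the trials are independent with success probability $Q(g)$.

Let $j_*$ be the first success, and let $g'$ be the position of the walk at the start of that trial. Each value of $(j_*,g')$ has probability at most $Q(g')Q(g)$. The geometric variable $j_*$ has entropy at most $1-\log Q(g)$. Given $j_*$, the map $g'$ has one of three levels. Therefore
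\[
 -\E\log Q(g')-\log Q(g)\le H(j_*,g')\le-\log Q(g)-\E\log|g'|+C,
\]
with $C$ independent of $g$. Thus $\E L(g'g)\ge L(g)-C>0$ for a suitable $g$.

Restart after each success. This cuts the walk into independent copies $g_1,g_2,\dots$ of $g'g$, whose levels have finite mean. The coded point lies in every interval $I_n=g_1\cdots g_n[0,1]$. By the strong law there is $c>0$ such that almost surely $\nu(I_n)\ge|I_n|^{1-c}$ for large $n$. Hence $\dim\nu\le1-c$.
\end{proof}

The last example combines the combs of Baker, Fraser and M\'ath\'e~\cite{bfm} with very good rational approximation of a translation. Banaji~\cite{ban} used the latter mechanism to construct a self-affine set with no box dimension.

\begin{proposition}[Zero factors]\label{nobox}
Take seven equal widths, the values $0,0,e_1,e_1,\theta e_1,\theta e_1,e_2,0$ in $\R^2$, and the factors $\frac12,0,\frac12,0,\frac12,0,0$. For a residual set of $\theta\in\R$ we have $\LB G<\UB G$.
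\end{proposition}
\begin{proof}
Let $R=f([0,1])$ and $P_n=\{\sum_{j<n}2^{-j}x_j:x_j\in\{0,1,\theta\}\}$. Let $\Sigma$ be the union of the four segments traced by $f$ over the branches with zero factor. It contains $[0,e_2]$. The range $R$ is the closure of $\bigcup_n(P_ne_1+2^{-n}\Sigma)$.

If $\theta$ is rational, then $|P_n|=O(2^n)$, and so $N_\delta(R)=O(\delta^{-1}\log(1/\delta))$. If $\theta$ is a quadratic irrational, then $P_n$ has $3^n$ points. By Liouville's inequality they are at least $c4^{-n}$ apart. Each carries a vertical segment of length $2^{-n}$, so $N_{4^{-n}}(R)\ge c6^n$.

Both classes of parameters are dense, and $R$ depends continuously on $\theta$ in the Hausdorff metric. For each $k$, the parameters with $N_\delta(R)<\delta^{-1-1/k}$ for some $\delta<1/k$ therefore have dense interior. The same holds for those with $N_\delta(R)>\delta^{1/k-\log_46}$ for some $\delta<1/k$. By Baire's theorem, $\LB R=1$ and $\UB R\ge\log_46$ on a residual set.

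The graph has $3^k$ pieces of width $7^{-k}$ coded by active words. Their ranges are translates of $2^{-k}R$. The rest of the graph consists of $O(3^k)$ segments of total length $O((3/2)^k)$. Since $N_\delta(R)\ge c/\delta$, it follows that $N_{7^{-k}}(G)$ is comparable to $3^kN_{(2/7)^k}(R)$. The lower and upper box dimensions of $G$ are thus the images of those of $R$ under the increasing map $x\mapsto\log_73+(1-\log_72)x$.
\end{proof}

\begin{remark}[What is not determined]
The results above give the Hausdorff dimension of every linear image, with one exception. This is a range $R_\zeta$ with $\zeta\notin W$, for data that violate \eqref{crit} at $u=\varrho$. There we prove only the two bounds in Theorem~\ref{main}(c). By the Marstrand--Mattila projection theorem, the upper bound is attained for Lebesgue almost every $\zeta$.
\end{remark}

\end{document}
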